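\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Dimension and width of sparse random graph orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random graph order is the transitive closure of the random graph $G_{n,p}$ with every edge directed towards its larger endpoint. Bollob\'as and Brightwell showed that its dimension has order $1/p$ when $\log n/n\le p\ll 1/\log n$. We prove that the dimension is asymptotically equal to the width throughout this range. More precisely, for $p=O(1/\log n)$ this equality holds between two sharp thresholds. The ratio of dimension to width passes from $0$ to $1$ at $np=\log n-2\log\log n+O(1)$. It drops below $1$ again, at a value of $p\log n$ between $1$ and $13$, when the width exceeds twice its typical local value.
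\end{abstract}

\section{Introduction}

Join each pair of integers $i<j$ in $[n]=\{1,\dots,n\}$ by an edge from $i$ to $j$ with probability $p$, independently, and write $i\prec j$ when a directed path leads from $i$ to $j$. The resulting partial order $P_n$ is the \emph{random graph order}. Its \emph{dimension} $\dim P_n$ is the least number of linear orders with intersection $P_n$, and its \emph{width} $W_n$ is the size of a largest antichain. The dimension of a partial order never exceeds its width. We determine, for $p=O(1/\log n)$, when the two agree to first order.

There are two thresholds. The first is described by
\[
\Delta_n:=np-\log n+2\log\log n ,
\]
and $\dim P_n/W_n\to0$ in probability if $\Delta_n\to-\infty$. To describe the second, let $w=w(p)$ be the expected width of the order on $\lceil p^{-4}\rceil$ vertices. It is of order $1/p$. If $\Delta_n\to+\infty$, we show that $\dim P_n/W_n\to1$ in probability if and only if $W_n\le(2+o(1))w$ with probability tending to one. The width crosses the level $2w$ when $p\log n$ crosses a number $\tau_*(p)\in(1.02,13)$. In particular,
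\[
\frac{\dim P_n}{W_n}\to1\quad\text{in probability whenever}\quad
\frac{\log n}{n}\le p\le\frac1{\log n}.
\]
The precise statements are Theorems \ref{lower}, \ref{upper} and \ref{main}.

A large antichain is essentially contained in an interval of length $O(1/p)$ (Sections \ref{anti} and \ref{typ}). We therefore study the relation between two antichains in intervals about $p^{-1}\log p^{-1}$ apart. This relation is generated by very few edges, and a union bound over all families of linear extensions is not available. Instead, we show that small subsets of an antichain have many descendants (Section \ref{desc}), and we extract from any family that is too small a short certificate to which a union bound does apply. The outcome is a dichotomy: the family must spend one extension on almost every element of the lower antichain, or one on almost every element of the upper antichain (Section \ref{two}). This suffices when $p\log n\to0$. When $p\log n$ is of order one, the largest antichain may have no partner of comparable size nearby. We then apply the dichotomy to five antichains, which is where $2w$ appears (Section \ref{low}). A construction in Section \ref{up} shows that $2w$ is the correct level.

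Barak and Erd\H{o}s \cite{BE} introduced the model, and Albert and Frieze \cite{AF} studied its dimension for constant $p$. The closest earlier work is that of Bollob\'as and Brightwell, who treated the width in \cite{BBw} and the dimension in \cite{BBd}. They proved that $c_1/p\le\dim P_n\le c_2/p$ with high probability for $\log n/n\le p\ll1/\log n$, leaving the asymptotic value undetermined. For $\frac45\log n\le np\le\log n-\log\log n$ their bounds differ by a factor of order $\log^3n$. Gao and Kumar \cite{GK} review these results and the transitions near $\log n/n$ and $1/\log n$, and obtain bounds for smaller $p$.

For bipartite orders with independent relations, sharp lower bounds are due to Erd\H{o}s, Kierstead and Trotter \cite{EKT} and were refined in \cite{BHK}. We borrow from that work the idea of truncating linear extensions to their extreme positions, and the Euler product estimate that goes with it. Our upper bound is a local form of Trotter's inequality \cite{T}, by which the dimension is at most one more than twice the width of the complement of an antichain. Dense random graph orders are usually cut into pieces at posts, the elements comparable with all others \cite{ABBJ,BBs,DFK}. Posts need not exist in our range, so we glue the pieces by means of auxiliary elements.

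\section{The model}

Let $G$ be the random directed graph defined as above on all of $\Z$. Put
\[
q:=1-p,\qquad m:=1/p,\qquad g:=\lceil m^4\rceil .
\]
If $u\to v$ is an edge, $u$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. If $u\preceq v$, then $u$ is an \emph{ancestor} of $v$ and $v$ is a \emph{descendant} of $u$; equality is allowed. We write $W(X)$ for the width of the order induced on $X\subset\Z$, and $W_N=W([N])$. The order on an interval $I$ is determined by the induced graph $G[I]$. By reflection of $\Z$, each statement about descendants has a counterpart for ancestors.

Logarithms are natural. Limits are taken as $p\to0$, inequalities are asserted for small enough $p$, and constants do not depend on $p$ or $n$. ``With high probability'' (whp) means with probability tending to one. We use the Chernoff, Harris and bounded differences inequalities freely; see \cite{JLR}. For $p=p(n)>0$ and $n\to\infty$ we refer to two conditions:
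\begin{itemize}
\item[{\sf [C1]}] $p\log n\le\tau$ for some constant $\tau$;
\item[{\sf [C2]}] $\Delta_n\to+\infty$.
\end{itemize}
Vertices $u<v$ are joined by no path of length two with probability $(1-p^2)^{v-u-1}$. Hence, under {\sf [C1]}, whp
\begin{equation}\label{range}
u\prec v\quad\text{for all }u,v\in[n]\text{ with }v-u\ge g .
\end{equation}

A \emph{realizer} of a partial order is a nonempty family of linear extensions such that, for each ordered incomparable pair $(x,y)$, some member puts $x$ over $y$. The dimension is the least size of a realizer. Given a chain $C$, define the \emph{level} of $x$ to be $|\{c\in C:c\preceq x\}|$. Sort the elements by level, and break ties by any linear extension. The result is a linear extension that puts each $c\in C$ over all elements incomparable with $c$. Together with Dilworth's theorem \cite{D}, this shows that dimension is at most width \cite{H}.

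Deleting an element lowers the dimension by at most one \cite{H}. An order on $N$ elements, each with at most $k$ descendants, has dimension at most $1+2(k+1)\log N$ \cite{FK}. So, if all but $r$ of the $N$ elements of an order $P$ have at most $k$ descendants, then
\begin{equation}\label{fk}
\dim P\le r+1+2(k+1)\log N .
\end{equation}

Let $F$ be a finite set of nonpositive integers. Say that a vertex is \emph{reached} from $F$ if it ends a path that starts in $F$ and has all its other vertices positive. Let $X_k(F)$ be the number of reached vertices that are at most $k$, including those of $F$.

\begin{lemma}\label{growth}
(a) We have $\E X_k(F)\le|F|e^{pk}$, and a vertex $k\ge1$ is reached with probability at most $p|F|e^{pk}$. If $|F|=1$, then $\E X_k(F)^r\le r!\,e^{rpk}$ for every integer $r\ge1$.

(b) Let $v\le0$, $v\notin F$, and $Y_k:=X_k(F\cup\{v\})-X_k(F)$. If $(|F|+1)e^{pk}\le m^{0.9}$, then
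\[
\P(Y_k\le\delta e^{pk})\le4\sqrt\delta+m^{-0.05}\qquad\text{for all }\delta>0 .
\]
\end{lemma}

\begin{proof}
Given the past, $X_k$ increases by one with probability $1-q^{X_k}\le pX_k$. The expectation of $X_k(X_k+1)\cdots(X_k+r-1)$ therefore grows by a factor of at most $1+rp$ in each step. This gives (a).

We have $Y_0=1$, and $Y_k$ increases by one with probability $q^{X_k}(1-q^{Y_k})$. This is at least $(1-m^{-0.05})pY_k$ while $X_k+Y_k\le m^{0.95}$. The function $\varphi(y)=\prod_{1\le i<y}(1-\frac1{2i})$ satisfies $\varphi(y)\ge1/(2\sqrt y)$. By induction,
\[
\E[\varphi(Y_k);\,X_k+Y_k\le m^{0.95}]\le\exp\big(-\tfrac12pk(1-m^{-0.05})\big)\le2e^{-pk/2}.
\]
Apply Markov's inequality to $\varphi(Y_k)$ on this event, and to $X_k+Y_k$.
\end{proof}

A \emph{$K$-window} is an interval of $\lfloor Km\rfloor$ integers. For $v$ in a window, let $d^-(v)$ and $d^+(v)$ count its ancestors and its descendants in that window. The window is \emph{$M$-tame} if
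\[
\sum_v\big(d^-(v)^2+d^+(v)^2\big)\le Mm .
\]
This is a decreasing event. Lemma \ref{growth} gives $\E d^\pm(v)^2\le2e^{2K}$, so it fails with probability at most $4Ke^{2K}/M$.

\section{Antichains}\label{anti}

Put $\psi(t):=-\log(1-e^{-t})$. This function is decreasing, is at least $e^{-t}$, and has integral $\pi^2/6$ over $(0,\infty)$. In particular,
\begin{equation}\label{euler}
\sum_{j\ge1}\psi(tj)\le\frac{\pi^2}{6t},\qquad\prod_{j\ge1}(1-q^j)^{-1}\le e^{\pi^2m/6}.
\end{equation}
We begin with a first moment count in the spirit of \cite{BBw}. All bounds in the next lemma are uniform in $N$.

\begin{lemma}\label{count}
(a) For fixed $x>0$,
\[
\P(W_N\ge xm)\le N\exp\big(-m(x^2/2-\pi^2/3+2e^{-x}-o(1))\big).
\]
(b) The probability that some antichain in $[N]$ has at least $y$ elements on each side of some interval of $h$ vertices is at most $N\exp(\pi^2m/3-h(1-q^y)^2)$.

(c) For all $\eps,C>0$ there is $K$ such that, with probability at least $1-Ne^{-Cm}$, every antichain in $[N]$ has all but at most $\eps m$ of its elements in one $K$-window.
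\end{lemma}

\begin{proof}
Let $v_1<\dots<v_k$, with $g_j$ vertices strictly between $v_j$ and $v_{j+1}$. In an antichain no two $v_i$ are adjacent. Also, none of these $g_j$ vertices has both a parent among $v_1,\dots,v_j$ and a child among $v_{j+1},\dots,v_k$. These conditions concern disjoint sets of edges, so they hold with probability
\[
q^{\binom k2}\prod_{j=1}^{k-1}\big(1-(1-q^j)(1-q^{k-j})\big)^{g_j}.
\]
The sum over $v_1$ and the $g_j$ is at most $Nq^{\binom k2}\prod_{j<k}(1-q^j)^{-2}$. For $k=\lceil xm\rceil$, the logarithm of the last product is at most $2m\int_0^x\psi\le2m(\pi^2/6-e^{-x})$. This proves (a). For (b), take $k=2y$ and restrict the sum to $g_y\ge h$. For (c), apply (b) to the first and the last $y=\lfloor\eps m/2\rfloor$ elements of an antichain, with $h=\lfloor Km\rfloor$.
\end{proof}

Next we show that adding an element to a large antichain costs a bounded factor in probability.

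\begin{lemma}\label{insert}
(a) For every $C_0>0$ there is $C_1>0$ such that, for all $N$ and $x$ and all integers $1\le j\le m$,
\[
\P(W_N\ge x)\le(N+1)\big(e^{C_1j}\,\P(W_{N+j}\ge x+j)+e^{-C_0m}\big).
\]
(b) Assume {\sf [C1]}. For every $\kappa>0$ there is $\eta=\eta(\kappa,\tau)>0$ such that, if $N\le m^5$ and $n\P(W_N\ge x)\ge e^{\kappa m}$, then $W_n\ge x+\eta m$ whp.
\end{lemma}

\begin{proof}
For an antichain $A\subset[N]$ and $0\le r\le N$, let $U_r$ be the set of descendants of $A$ in $[1,r]$, and $D_r$ the set of its ancestors in $[r+1,N]$. There is no edge from $U_r$ to $D_r$. The difference $|U_r|-|D_r|$ goes from a nonpositive to a nonnegative value in steps of at most two. So it has modulus at most one for some $r$.

Suppose that $v_1<\dots<v_k$ form an up-set of $[1,r]$. A vertex of $[1,r]$ outside this set and to the right of $v_i$ has no parent among $v_1,\dots,v_i$. Summing over the gaps shows that the expected number of such up-sets is at most $\prod_{i\le k}(1-q^i)^{-1}$. The same holds for down-sets of $[r+1,N]$, and every larger up-set or down-set contains one of size $k$. Take $k=\lceil m\sqrt{C_0+4}\rceil$. By independence and \eqref{euler}, the probability that $|U_r|,|D_r|\ge k$ for some $A$ and $r$ is at most
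\[
(N+1)e^{\pi^2m/3}q^{k^2}\le(N+1)e^{-C_0m}.
\]
Consequently there is a deterministic $r$ such that, with probability at least $\P(W_N\ge x)/(N+1)-e^{-C_0m}$, some antichain $A$ of size at least $x$ has $|U_r|,|D_r|\le k$.

Insert $j$ new vertices between $r$ and $r+1$, with independent edges. With conditional probability at least $q^{2kj+j^2}\ge e^{-C_1j}$ they span no edge, have no parent in $U_r$, and have no child in $D_r$. They then form an antichain together with $A$. This proves (a).

For (b), take $C_0=\tau+1$, $\eta=\min\{\frac12,\kappa/(2C_1)\}$ and $j=\lceil\eta m\rceil$. Then $n\P(W_{N+j}\ge x+j)\ge e^{\kappa m/3}$. Now use $\lfloor n/(N+j)\rfloor$ disjoint intervals of length $N+j$ in $[n]$.
\end{proof}

\section{The typical width}\label{typ}

Define
\[
w:=\E W_g,\qquad\tau_*=\tau_*(p):=-p\log\P(W_g\ge2w).
\]
A single edge can change the width greatly, so its concentration requires a short argument.

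\begin{lemma}\label{conc}
Let $f$ be a function of the graph on a $K$-window. Suppose that $f(G')-f(G)$ never exceeds the number of vertices whose sets of descendants differ in $G$ and $G'$. Then $\E|f-\E f|=o(m)$, and for each $\eps>0$ there is $c=c(K,\eps)>0$ with $\P(f\ge\E f+\eps m)\le e^{-cm}$.
\end{lemma}

\begin{proof}
Let $\partial(G,G')$ be the set of vertices whose sets of children differ in the two graphs, and put
\[
f_M(G):=\max_{G'}\big(f(G')-M|\partial(G,G')|\big).
\]
Changing the children of one vertex changes $f_M$ by at most $M$, so the bounded differences inequality applies to $f_M$. A vertex with no $G$-descendant in $\partial(G,G')$ has the same descendants in both graphs. Hence
\[
0\le f_M-f\le\sum_v(d^-(v)-M)^+ .
\]
The right side has expectation at most $2Ke^{2K}m/M$. Both claims follow on taking $M$ large.
\end{proof}

The lemma applies to the width, and to the number of vertices with more than a given number of descendants.

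\begin{lemma}\label{width}
Let $\eps>0$.

(a) There is $c>0$ such that $\P(W_N\ge w+\eps m)\le Ne^{-cm}$ for all $N$.

(b) If $K$ is large enough, a given $K$-window has width at least $w-\eps m$ whp.

(c) We have $1.455\,m\le w\le2.52\,m$ and $1.02<\tau_*<13$.
\end{lemma}

\begin{proof}
Let $w_K\le w$ be the expected width of a $K$-window. For $K$ large, Lemmas \ref{count}(c) and \ref{conc} give $\P(W_N\ge w_K+\eps m/2)\le Ne^{-cm}$. This proves (a). With $N=g$ it also gives $w\le w_K+\eps m/2+o(1)$, and (b) follows from Lemma \ref{conc}.

The function $x^2/2-\pi^2/3+2e^{-x}$ is positive at $x=2.51$, so Lemma \ref{count}(a) gives $w\le2.52m$. The constant $1.455$ goes back to \cite{BBw}; we include a proof using the recursion of Karp and Sipser \cite{KS}. Take the maximal elements of the left half of $[g]$ and the minimal elements of its right half. Whp there are $(1+o(1))m$ of each. Two of these elements are comparable only if they are adjacent, and the edges between the two classes are independent of the choice of the classes. In this bipartite graph, the component of a given vertex converges in law to a Poisson$(1)$ Galton--Watson tree, which is almost surely finite.

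In a tree component, recursively call an ordered adjacent pair $(x,y)$ \emph{free} if no pair $(z,x)$ with $z\ne y$ is free. In the limit, the number of free pairs ending at a given vertex is Poisson$(\gamma)$, where $\gamma=e^{-\gamma}=0.5671\ldots$. Select the left vertices at which no free pair ends and the right vertices at which at most one ends. If a left vertex $x$ is selected and $y$ is adjacent to it, then $(x,y)$ is free and $(y,x)$ is not, so at least two free pairs end at $y$. The selected vertices thus form an antichain. Its expected size is at least $(2\gamma+\gamma^2-o(1))m$, and $2\gamma+\gamma^2>1.455$.

Finally, $2w>2.9m$, and $x^2/2-\pi^2/3+2e^{-x}>1.025$ at $x=2.9$. Hence $\tau_*>1.02$. The first $\lceil2w\rceil$ vertices span no edge with probability at least $\exp(-(5.04^2/2+o(1))m)$, so $\tau_*<13$.
\end{proof}

\section{Descendants of an antichain}\label{desc}

In this section and the next we fix $K$ and $M$, and a function $\rho=\rho(p)$ with
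\begin{equation}\label{rho}
\rho\to0,\qquad\rho\log m\to\infty .
\end{equation}
Put
\[
h:=\big\lfloor\tfrac m2\log(\rho m)\big\rfloor,\qquad R:=e^{ph}\sim\sqrt{\rho m},\qquad s:=\lceil\log^2m\rceil .
\]
Let $I,S,Z,S',J$ be consecutive intervals, from left to right, where $I,Z,J$ are $K$-windows and $|S|=|S'|=h$. We condition on arbitrary $M$-tame graphs $G[I],G[Z],G[J]$ and fix antichains $A\subset I$ and $B\subset J$. All estimates are uniform in these choices.

For $F\subset I\cup S$, let $U(F)$ be the set of descendants of $F$ in $I\cup S$. For $F\subset S'\cup J$, let $D(F)$ be the set of ancestors of $F$ in $S'\cup J$. We omit braces for singletons.

\begin{lemma}\label{expand}
For every $\eps>0$ there is a constant $\Lambda$ with the following property. With probability at least $1-\eps$ there is a set $A^*\subset A$, determined by $G[I\cup S]$, such that $|A\setminus A^*|\le\eps m$ and every $a\in A^*$ satisfies:
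\begin{itemize}
\item[(i)] $R/\Lambda\le|U(a)|\le\Lambda R$;
\item[(ii)] $|U(F)\setminus U(a)|\ge|F|R/\Lambda$ for all $F\subset A^*\setminus\{a\}$ with $|F|\le s$;
\item[(iii)] $|U(a)\cap U(a')|>Rm^{-0.1}$ for at most $m^{0.7}$ elements $a'\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: overlaps.} Let $\mu(v)$ be the number of ancestors of $v$ in $A$. Suppose that $v$ is the $k$th vertex of $S$ and has $Y$ ancestors in $S$. Then $\mu(v)$ is at most the sum of $d^-(x)$ over the $x\in I$ having a child among these $Y$ vertices. Given $G[S]$, the vertices $x$ qualify independently, each with probability at most $pY$. Tameness and Lemma \ref{growth} give
\begin{equation}\label{mu}
\E\mu(v)^2\le(M^2+M)\E Y^2=O(e^{2pk}).
\end{equation}
Also $\sum_{v\in I}\mu(v)^2\le Mm$. Therefore
\[
\E\sum_{a,a'\in A}|U(a)\cap U(a')|=\E\sum_{v\in I\cup S}\mu(v)^2=O(mR^2).
\]
The expected number of $a$ violating (iii) is thus $O(m^{0.4}R)=o(m)$.

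\emph{Step 2: the set $A^*$.} Let $S_1$ and $S_2$ consist of the first $\lfloor Tm\rfloor$ and the first $\lfloor\frac m{10}\log m\rfloor$ vertices of $S$. Call distinct $a,a'\in A$ \emph{neighbours} if they have a common descendant in $I\cup S_1$. Let $A^*$ consist of the $a\in A$ that satisfy (iii) and the following conditions:
\begin{itemize}
\item[(T1)] $\delta R\le|U(a)|\le R/\delta$ and $|U(a)\cap(I\cup S_2)|\le m^{0.15}$;
\item[(T2)] $|U(v)|\le\delta R/10$ for all $v\in U(a)\cap(S\setminus S_1)$;
\item[(T3)] $a$ has at most $M_1$ neighbours;
\item[(T4)] $|U(a)\setminus U(a')|\ge\delta'R$ for each neighbour $a'$ that satisfies (T1).
\end{itemize}
We choose the constants $\delta,T,M_1,\delta'$, in this order, so that $\E|A\setminus A^*|\le\eps^2m/2$.

By Lemma \ref{growth} and $\sum_ad^+(a)\le Mm$, the expected number of failures of (T1) is at most $(4K\sqrt\delta+M\delta+o(1))m$.

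For the $k$th vertex $v$ of $S$, the event $v\in U(a)$ has probability at most $pd^+(a)e^{pk}$. It is independent of $|U(v)|$, and $\E|U(v)|^2\le2R^2e^{-2pk}$. So the expected number of failures of (T2) is at most $200M\delta^{-2}m\sum_{k>Tm}pe^{-pk}$. This is an arbitrarily small multiple of $m$ for large $T$.

The number of pairs of neighbours is at most $\sum_{v\in I\cup S_1}\mu(v)^2$, which has expectation $O(m)$ by \eqref{mu}. This handles (T3) for large $M_1$.

For (T4), condition on $G[I\cup S_1]$ and let $a$ satisfy (T3). We need only consider neighbours $a'$ for which $F=U(a')\cap(I\cup S_1)$ has at most $m^{0.15}$ elements. Since $A$ is an antichain, $a\notin F$. Apply Lemma \ref{growth}(b) with $v=a$ and the origin at the right end of $S_1$. It shows that $a$ fails (T4) with conditional probability at most $4M_1\sqrt{\delta'e^T}+o(1)$. This is small for small $\delta'$.

Markov's inequality now gives $|A\setminus A^*|\le\eps m$ with probability at least $1-\eps/2$. It remains to prove (ii).

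\emph{Step 3: mergers.} For $F\subset A$ and $v\in S$, let $\sigma_F(v)=(b-1)^+$, where $b$ is the number of parents of $v$ in $U(F)$. We claim that whp, for all nonempty $F\subset A^*$ with $|F|\le s+1$,
\begin{equation}\label{surplus}
\sum_{v\in S_2}\sigma_F(v)\le2|F|,\qquad\sum_{v\in S}\sigma_F(v)\le\log^5m .
\end{equation}
Fix $F\subset A$ and reveal the parents of the vertices of $S$ from left to right. As long as at most $x$ elements of $U(F)$ have appeared, the conditional expectation of $z^{\sigma_F(v)}$ is at most
\[
1+\sum_{i\ge2}\frac{(xp)^iz^{i-1}}{i!}\le1+(xp)^2z,\qquad1\le z\le\frac1{xp}.
\]
Hence, for an initial segment $S_0$ of $S$,
\[
\P\Big(\sum_{v\in S_0}\sigma_F(v)\ge r,\ |U(F)\cap(I\cup S_0)|\le x\Big)\le z^{-r}\exp\big(h(xp)^2z\big).
\]
For $S_0=S_2$, $x=m^{0.16}$, $z=m^{0.6}$ and $r=2|F|$, this is at most $e\,m^{-1.2|F|}$. For $S_0=S$, $x=(s+1)R/\delta$, $z=e$ and $r=\log^5m$, it is $\exp(-(1-o(1))\log^5m)$. There are at most $(Km)^j$ sets $F$ of size $j$, so a union bound and (T1) prove \eqref{surplus}. Moreover, Lemma \ref{growth}(a) with $r=40$ and a union bound show that whp
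\begin{equation}\label{late}
|U(v)|\le Rm^{-0.05}\quad\text{for all }v\in S\setminus S_2 .
\end{equation}

\emph{Step 4: expansion.} Assume \eqref{surplus} and \eqref{late}. Let $F=\{a_1,\dots,a_j\}\subset A^*$ contain no two neighbours, where $j\le s+1$. Put $U_i=U(\{a_1,\dots,a_i\})$. A path from $a_i$ to a point of $U(a_i)\cap U_{i-1}$ first enters $U_{i-1}$ at some vertex $v$; call $(i,v)$ an \emph{entry}. Such a $v$ lies in $S\setminus S_1$. It has a parent in $U_i\setminus U_{i-1}$ and a parent in $U_{i-1}$. A given $v$ therefore occurs in at most $\sigma_F(v)$ entries. The set $U(a_i)\cap U_{i-1}$ is covered by the sets $U(v)$ for which $(i,v)$ is an entry. Using (T2) for $v\in S_2$ and \eqref{late} for the other $v$, we get
\begin{equation}\label{loss}
\sum_{i=1}^j|U(a_i)|-|U(F)|\le2j\frac{\delta R}{10}+Rm^{-0.05}\log^5m\le\frac{j\delta R}4 .
\end{equation}

Now let $a$ and $F\ne\emptyset$ be as in (ii). Choose a maximal $F_0\subset F$ such that $F_0\cup\{a\}$ contains no two neighbours. By (T3), $|F|\le M_1+(M_1+1)|F_0|$. If $F_0\neq\emptyset$, then \eqref{loss} for $F_0\cup\{a\}$ and (T1) give
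\[
|U(F)\setminus U(a)|\ge|F_0|\delta R-(|F_0|+1)\frac{\delta R}4\ge\frac{|F_0|\delta R}2\ge\frac{|F|\delta R}{2(2M_1+1)} .
\]
If $F_0=\emptyset$, then $F$ consists of at most $M_1$ neighbours of $a$. Condition (T4) for any one of them gives $|U(F)\setminus U(a)|\ge\delta'R$. So (i) and (ii) hold for a suitable $\Lambda$.
\end{proof}

\section{Two antichains}\label{two}

We keep the setting of Section \ref{desc} and put $\theta:=\exp(-\rho^{-2})$. Let $A'\subset A$ and $B'\subset B$. A linear extension is \emph{high} for $(A',B')$ if it puts some element of $A'$ over at least $\theta m$ elements of $B'$. It is \emph{low} for $(A',B')$ if it puts some element of $B'$ under at least $\theta m$ elements of $A'$.

\begin{proposition}\label{dich}
Let $\eps>0$. Whp the following holds for every realizer $L_1,\dots,L_t$ of $A\cup B$ with $t\le Km$, and for all $A'\subset A$ and $B'\subset B$. Either at least $|A'|-\eps m$ of the $L_i$ are high for $(A',B')$, or at least $|B'|-\eps m$ of them are low for $(A',B')$.
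\end{proposition}

\begin{proof}
Condition on graphs $G[I\cup S]$ and $G[S'\cup J]$ for which Lemma \ref{expand} and its reflection provide sets $A^*$ and $B^*$. We prove the assertion whp for $A'\subset A^*$ and $B'\subset B^*$. Intersecting arbitrary sets with $A^*$ and $B^*$ then gives the full assertion, with $2\eps$ in place of $\eps$, with probability at least $1-2\eps-o(1)$. This suffices, since $\eps$ is arbitrary and the assertion weakens as $\eps$ grows.

Put $\beta=1/(5\Lambda^2)$, and choose a constant $\Gamma\ge1$ with $(1+2/\beta)K/\Gamma\le\eps/2$. Let
\[
\ell:=\lfloor m^{0.05}\rfloor,\qquad\chi:=e^{-2\Gamma/\rho}.
\]
By \eqref{rho}, $\chi=m^{-o(1)}$ and $\theta^{1/4}=o(\chi)$. An edge from $I\cup S$ to $S'\cup J$ is called a \emph{crossing} edge.

\emph{Step 1: two simple properties.} A path from $a\in A^*$ to $b\in B^*$ either uses a crossing edge from $U(a)$ to $D(b)$, or passes through $Z$. There are at most $Mm$ pairs $x\preceq y$ in $Z$, so
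\[
\P(a\prec b)\le\Lambda^2R^2(p+p^2Mm)=O(\rho).
\]
Thus whp
\begin{equation}\label{few}
\text{at most $\rho^{1/2}m^2$ pairs in $A^*\times B^*$ are comparable.}
\end{equation}
If $F\subset A^*$ and $F'\subset B^*$ have $s$ elements each, then $U(F)$ and $D(F')$ have size at least $(s-1)R/\Lambda$. They are joined by no edge with probability at most $e^{-\beta\rho s^2}$. There are at most $(Km)^{2s}$ such pairs of sets, and $\rho s/\log m\to\infty$. So whp
\begin{equation}\label{nohole}
\text{any $s$ elements of $A^*$ and $s$ elements of $B^*$ include a comparable pair.}
\end{equation}

\emph{Step 2: stars.} A \emph{left star} consists of a centre $a\in A^*$ and a list of at most $\Gamma s$ nonempty subsets of $A^*\setminus\{a\}$, called its \emph{arms}. Each arm has at most $s$ elements, and we require
\begin{equation}\label{cost}
\sum_{\text{arms }F}\psi(\beta\rho|F|)\le\Gamma/\rho .
\end{equation}
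The \emph{support} of the star consists of the centre and the elements of the arms. It has size at most $2\Gamma s^2$. Two left stars are \emph{separated} if $|U(x)\cap U(x')|\le Rm^{-0.1}$ for all $x$ in one support and $x'$ in the other. Right stars are defined in the same way from $B^*$ and $D$.

A left star with centre $a$ and a right star with centre $b$ form a \emph{blocked pair} if $a$ and $b$ are incomparable, every arm of the left star contains an ancestor of $b$, and every arm of the right star contains a descendant of $a$. We claim that whp the following holds.
\begin{itemize}
\item[($*$)] Take any $\ell$ pairwise separated left stars and any $\ell$ pairwise separated right stars. If at least $\ell^2/2$ of the $\ell^2$ pairs have incomparable centres, then at least $\chi\ell^2/4$ pairs are blocked.
\end{itemize}
Fix such stars, with centres $a_u$ and $b_v$, where $1\le u,v\le\ell$. Let $\Omega_u$ consist of the vertices of $I\cup S$ that descend from the support of the $u$th left star and from none of the other left supports. Define $\Omega_v'\subset S'\cup J$ symmetrically. By separation, $\Omega_u$ omits at most
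\[
\ell(2\Gamma s^2)^2Rm^{-0.1}=o(R)
\]
of the descendants in $I\cup S$ of the $u$th support. The same holds on the right.

Reveal all edges that are not crossing, and all crossing edges from $\bigcup_uU(a_u)$ to $\bigcup_vD(b_v)$. This determines which pairs of centres are incomparable. Let $E_{uv}$ be the event that, for each arm $F$ of the $u$th left star and each arm $F'$ of the $v$th right star respectively, there is an edge
\begin{align*}
&\text{from }(U(F)\setminus U(a_u))\cap\Omega_u\ \text{ to }\ D(b_v)\cap\Omega_v',\\
&\text{from }U(a_u)\cap\Omega_u\ \text{ to }\ (D(F')\setminus D(b_v))\cap\Omega_v' .
\end{align*}
None of these edges has been revealed. They lie in $\Omega_u\times\Omega_v'$, so the events $E_{uv}$ are independent. By Lemma \ref{expand}, the two sets associated with an arm $F$ have sizes at least $|F|R/(2\Lambda)$ and $R/(2\Lambda)$. They are therefore joined with probability at least $1-e^{-\beta\rho|F|}$. Harris' inequality and \eqref{cost} give $\P(E_{uv})\ge\chi$.

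A pair with incomparable centres is blocked if $E_{uv}$ occurs. By Chernoff's inequality, the fixed stars violate ($*$) with probability at most $\exp(-\chi\ell^2/16)$. There are $\exp(O(\ell s^2\log m))$ choices of stars, and $\chi\ell=m^{0.05-o(1)}$. This proves the claim.

\emph{Step 3: stars from a realizer.} The rest of the proof is deterministic. Assume \eqref{few}, \eqref{nohole} and ($*$), and suppose that $L_1,\dots,L_t$, $A'$ and $B'$ violate the assertion.

The $i$th \emph{left list} consists of the $s$ highest elements of $A'$ in $L_i$. The $i$th \emph{right list} consists of the $s$ lowest elements of $B'$. If $L_i$ puts $a\in A'$ over $b\in B'$, then
\begin{equation}\label{inlist}
\text{$a$ is in the $i$th left list or $b$ is in the $i$th right list.}
\end{equation}
Otherwise the whole left list would be over the whole right list, contrary to \eqref{nohole}.

Call an element \emph{popular} if it is in more than $\Gamma s$ lists. There are at most $Km/\Gamma$ popular elements on each side. Delete them from the lists, without replacing them. Then \eqref{inlist} remains true if neither $a$ nor $b$ is popular. The \emph{leader} of a nonempty left list is now its highest element, and the leader of a nonempty right list is its lowest element.

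Let $a\in A'$ not be popular. For each list that contains $a$ and is not led by $a$, give $a$ an arm, consisting of the elements over $a$ in that list. One list produces at most one arm of each size. By \eqref{euler}, the left sides of \eqref{cost} add up, over all $a$, to at most $2Km/(\beta\rho)$. Hence \eqref{cost} fails for at most $2Km/(\beta\Gamma)$ elements.

Fewer than $|A'|-\eps m$ extensions are high. So there is a set $A''\subset A'$ of at least $\eps m/2$ elements that are not popular, satisfy \eqref{cost}, and lead the left list of no high extension. Each of them is the centre of a left star. Define $B''\subset B'$ and its right stars symmetrically.

An element lies in the supports of at most $1+\Gamma s^2$ of these stars. By Lemma \ref{expand}(iii), each star fails to be separated from at most $(2\Gamma s^2)^2m^{0.7}\le m^{0.8}$ others on its side. From any $\eps m/4$ stars on one side we can thus choose, greedily, $\ell$ that are pairwise separated.

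\emph{Step 4: the contradiction.} Call $(a,b)\in A''\times B''$ \emph{exceptional} if, for some $i$, the extension $L_i$ puts $a$ over $b$ and one of $a,b$ leads its $i$th list. An extension whose left list is led by an element of $A''$ is not high, and symmetrically on the right. So there are at most $2K\theta m^2$ exceptional pairs.

The centres $a,b$ of a blocked pair form an exceptional pair. Indeed, they are incomparable, so some $L_i$ puts $a$ over $b$. By \eqref{inlist} and symmetry we may assume that $a$ is in the $i$th left list. If $a$ were not its leader, the corresponding arm would contain some $a'\prec b$. Then $L_i$ would put $b$ over $a'$ and $a'$ over $a$, which is impossible.

By \eqref{few} and the last count, all but $o(m)$ elements of $A''$ are comparable with at most $\rho^{1/4}m$ elements of $B''$ and lie in at most $\theta^{1/2}m$ exceptional pairs. Choose $\ell$ such elements whose stars are pairwise separated. By double counting, all but $o(m)$ elements of $B''$ are comparable with at most $\ell/2$ of the chosen elements and form exceptional pairs with at most $\theta^{1/4}\ell$ of them. Choose $\ell$ such elements whose stars are pairwise separated. Property ($*$) gives $\chi\ell^2/4\le\theta^{1/4}\ell^2$, contradicting $\theta^{1/4}=o(\chi)$.
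\end{proof}

\section{Lower bound for the dimension}\label{low}

\begin{theorem}\label{lower}
Assume {\sf [C1]} and {\sf [C2]}. For every $\eps>0$, whp
\[
\dim P_n\ge\min\{W_n,2w\}-\eps/p .
\]
\end{theorem}

\begin{proof}
We prove the bound with $5\eps$ in place of $\eps$. Passing to subsequences, we may treat $n\le m^3$ and $n>m^3$ separately.

\emph{The case $n\le m^3$.} Put $\lambda=pe^{pn}\log m$. Then $\lambda\to\infty$. Indeed, if $np\le2\log n$, then $\lambda$ has order $e^{\Delta_n}$; otherwise $pe^{pn}\ge n$. Take
\[
\rho=\min\{\sqrt\lambda,\sqrt{\log m}\}/\log m ,
\]
which satisfies \eqref{rho}, and take $K$ from Lemma \ref{width}(b). Since $\rho\le e^{-3K}pe^{pn}$, we have $3Km+2h\le n$. The intervals $I,S,Z,S',J$ therefore fit in $[n]$.

Let $A$ and $B$ be largest antichains of $I$ and $J$. The three windows are $M$-tame with probability arbitrarily close to one when $M$ is large. Proposition \ref{dich} gives, whp,
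\[
\dim P_n\ge\min\{|A|,|B|\}-\eps m\ge w-2\eps m .
\]
By Lemma \ref{width}(a), $W_n\le w+\eps m$ whp. This settles the first case.

\emph{The case $n>m^3$.} Take $\rho=(\log\log\log m)^{-1/2}$, so that $\theta=1/\log\log m$ and $h\theta^2/m\to\infty$. By Lemma \ref{count}(b) and {\sf [C1]}, whp
\begin{equation}\label{nosplit}
\begin{gathered}
\text{no antichain in $[n]$ has at least $\theta m$ elements}\\
\text{on each side of an interval of $h$ vertices.}
\end{gathered}
\end{equation}
Let $K_1$ satisfy both Lemma \ref{width}(b) and Lemma \ref{count}(c) with $C=\tau+1$. Put $K=3K_1$.

The \emph{block} of a $K$-window $I_3$ is the interval formed by five $K$-windows $I_1,\dots,I_5$, from left to right, with a gap of $h$ vertices between consecutive ones. Let $A_j$ be a largest antichain of $I_j$, selected using $G[I_j]$ only. Call the block \emph{good} if:
\begin{itemize}
\item[(G1)] $|A_j|\ge w-\eps m$ for $j\ne3$;
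\item[(G2)] the conclusion of Proposition \ref{dich} holds for $(A_j,A_{j+2})$, for $j=1,2,3$;
\item[(G3)] there are sets $A_j'\subset A_j$ with $A_3'=A_3$ and $|A_j\setminus A_j'|\le\eps m/2$, such that $y\prec z$ whenever $y\in A_j'$, $z\in A_{j+3}'$ and $j\in\{1,2\}$.
\end{itemize}

\emph{A good block forces large dimension.} Suppose that \eqref{nosplit} holds and that $[n]$ contains a good block. We show that
\begin{equation}\label{five}
\dim P_n\ge\min\{|A_3|-\eps m,\ 2w-5\eps m\}.
\end{equation}
Consider a realizer with fewer than $|A_3|-\eps m$ members. Let $\mathcal H_j$ and $\mathcal L_j$ be the sets of members that are high and low, respectively, for $(A_j',A_{j+2}')$. Neither $\mathcal L_1$ nor $\mathcal H_3$ can have $|A_3|-\eps m$ members. So (G2) shows that $\mathcal H_1$ and $\mathcal L_3$ each have at least $w-\frac52\eps m$ members. The same is true of at least one of $\mathcal H_2$ and $\mathcal L_2$. It is now enough to show that
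\[
\mathcal H_j\cap\mathcal L_{j+1}=\emptyset,\qquad j=1,2 .
\]
A member of this intersection puts some $y\in A_j'$ over a set $Y\subset A_{j+2}'$, and some $z\in A_{j+3}'$ under a set $Y'\subset A_{j+1}'$, where $|Y|,|Y'|\ge\theta m$. Since $y\prec z$, it puts all of $Y'$ over all of $Y$. But $Y'$ lies to the left of $Y$ in $\Z$, so $Y\cup Y'$ is an antichain. This contradicts \eqref{nosplit} and proves \eqref{five}.

\emph{Blocks are usually good.} Condition on five $M$-tame graphs $G[I_j]$. Then (G2) holds whp, by Proposition \ref{dich} with $Z=I_{j+1}$. For (G3), consider the $3h$ gap vertices between $I_j$ and $I_{j+3}$, and split them into a left and a right half. We have $e^{3ph/2}=m^{3/4-o(1)}$. By Lemma \ref{growth}(b) with $F=\emptyset$, whp all but $o(m)$ elements of $A_j$ reach at least $m^{0.6}$ vertices by paths through the left half. The reflected statement holds for $A_{j+3}$ and the right half. Using the edges between the halves, a given pair of such elements is incomparable with conditional probability at most $\exp(-m^{0.2})$. So (G3) holds whp.

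Fix $\delta>0$, and choose $M$ so that a $K$-window fails to be $M$-tame with probability at most $\delta$. We conclude that, given any $M$-tame graph $G[I_3]$, the block is good with probability at least $1-4\delta-o(1)$.

\emph{The block of a widest window is good.} Fix a tiling of $\Z$ by $K$-windows, and keep the $N\ge m^2/K$ tiles that meet $[n]$. Rank them by width, breaking ties with independent uniform labels. For a tile $I$, let $E_I$ be the event that $I$ outranks all tiles disjoint from its block. A block meets fewer than $m$ tiles, so $\P(E_I)\le1/(N-m)$ by symmetry.

Given the other tiles and the labels, $E_I$ is decreasing in $G[I]$. Harris' inequality gives $\P(E_I,\ I\text{ is not tame})\le\delta\P(E_I)$. Given $G[I]$, the event $E_I$ is independent of the graph on the block. Hence
\[
\P(E_I,\ \text{the block of $I$ is not good})\le\frac{5\delta+o(1)}{N-m}.
\]
At most $2m$ tiles have a block that is not contained in $[n]$. Sum over $I$ and let $\delta\to0$. It follows that whp the block of the top-ranked tile is good and lies in $[n]$.

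Use two tilings, offset by $\lfloor Km/2\rfloor$. Every $K_1$-window lies in a tile of one of them. By Lemma \ref{count}(c), whp one of the two top-ranked tiles has width at least $W_n-\eps m$. Now apply \eqref{five}.
\end{proof}

\section{Upper bound for the dimension}\label{up}

The next lemma is deterministic. It allows us to disregard a wide window when its surroundings are narrow.

\begin{lemma}\label{glue}
Let $P$ be a partial order on $[n]$ that is contained in the usual order and satisfies \eqref{range}. Let $Z_1,\dots,Z_r$ be intervals, listed from left to right, at mutual distances greater than $4g$. Let $N_i$ be the set of points of $[n]$ within distance $2g$ of $Z_i$. Suppose that $d$ and $b$ are positive integers such that, for all $i$,
\[
W\Big([n]\setminus\bigcup_jZ_j\Big)\le d,\qquad W(N_i\setminus Z_i)\le b,\qquad\dim Z_i\le d-2b .
\]
Then $\dim P\le d$.
\end{lemma}

\begin{proof}
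Start with the order induced on $[n]\setminus\bigcup_jZ_j$. For each $i$, add an antichain $Q_i$ of $d-b$ new elements. Place them above all points to the left of $N_i$, below all points to the right of $N_i$, and below $Q_j$ for $j>i$. By \eqref{range} the new relation is transitive. An antichain that meets $Q_i$ lies in $Q_i\cup(N_i\setminus Z_i)$, so the new order has width at most $d$.

Partition it into $d$ chains, some possibly empty, and delete the new elements. We obtain chains $C_1,\dots,C_d$ of $P$ that cover $[n]\setminus\bigcup_jZ_j$. For each $i$, at least $d-b$ of them avoid $N_i$.

Let $L_k$ sort $P$ by level with respect to $C_k$. Let $N_i'$ be the set of points within distance $g$ of $Z_i$. If $C_k$ avoids $N_i$, then all points of $N_i'$ have the same level, by \eqref{range}. We break ties by the usual order, modified inside the disjoint intervals $N_i'$. In this way we can make $L_k$ induce any chosen linear extension on each $N_i'$ for which $C_k$ avoids $N_i$.

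For each $i$ we have at least $d-b$ such choices. Partition $N_i'\setminus Z_i$ into at most $b$ chains. Spend one choice on each chain, putting its elements under all points of $N_i'$ incomparable with them. Spend $\dim Z_i\le d-2b$ further choices on a realizer of $Z_i$, extended to $N_i'$ by the usual order.

Let $x$ and $y$ be incomparable. If $x\in C_k$, then $L_k$ puts $x$ over $y$. Otherwise $x\in Z_i$ for some $i$, and $y\in N_i'$. The choices of the first kind handle $y\notin Z_i$, and those of the second kind handle $y\in Z_i$. So $L_1,\dots,L_d$ is a realizer.
\end{proof}

\begin{theorem}\label{upper}
Assume {\sf [C1]} and {\sf [C2]}. For every $\eps>0$ there is $\eta=\eta(\eps,\tau)>0$ such that whp
\[
\dim P_n\le\max\{2w+\eps/p,\ W_n-\eta/p\}.
\]
\end{theorem}

\begin{proof}
We choose constants in the following order. Let $c_1$ be given by Lemma \ref{width}(a) for $\eps/4$, and $C_1$ by Lemma \ref{insert}(a) for $C_0=\tau+1$. Put $\eps_1=\min\{1,c_1/(3C_1)\}$. Let $K$ be given by Lemma \ref{count}(c) for $\eps_1$ and $C=\tau+1$.

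Call a $K$-window \emph{thin} if at most $\eps m/4$ of its vertices have $d^+(v)>8Ke^K/\eps$. This is a decreasing event. The expected number of such vertices is at most $\eps m/8$. By Lemma \ref{conc}, a window fails to be thin with probability at most $e^{-c_2m}$ for some $c_2>0$. Put $\kappa=\min\{c_1,c_2\}/3$.

For a $K$-window $Z$, let $N(Z)$ be the set of integers within distance $6g$ of $Z$. Its size is $H=12g+\lfloor Km\rfloor$. Put $b=\lfloor w+\eps m/4\rfloor$, and let $d$ be the least integer with
\[
d\ge\lfloor2w+\eps m\rfloor\qquad\text{and}\qquad n\P(W_H>d)\le e^{\kappa m}.
\]
If $d>\lfloor2w+\eps m\rfloor$, then $n\P(W_H\ge d)>e^{\kappa m}$, and Lemma \ref{insert}(b) gives $d\le W_n-\eta m$ whp. So it suffices to prove that $\dim P_n\le d$ whp.

Put $j=\lfloor\eps_1m\rfloor$. Call a $K$-window $Z\subset[n]$ \emph{marked} if $W(N(Z))>d$ and $W(Z)>d-j$. The first of these events is decreasing. By Harris' inequality, the expected number of marked windows that are not thin is at most
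\[
n\P(W_H>d)\,e^{-c_2m}\to0 .
\]
The order on $N(Z)\setminus Z$ contains the transitive closure of $G[N(Z)\setminus Z]$. The latter is a copy of $P_{12g}$, independent of $G[Z]$. By Lemmas \ref{width}(a) and \ref{insert}(a), the expected number of marked windows with $W(N(Z)\setminus Z)>b$ is at most
\[
n\P(W(Z)>d-j)\,He^{-c_1m}\le H^2\big(e^{C_1j+\kappa m}+1\big)e^{-c_1m}\to0 .
\]
Thus whp every marked window is thin and satisfies $W(N(Z)\setminus Z)\le b$. By \eqref{fk}, a thin window has dimension at most $\eps m/4+O(\log m)\le d-2b$.

Choose a maximal family $Z_1,\dots,Z_r$ of marked windows at mutual distances greater than $4g$. Assume \eqref{range} and the conclusion of Lemma \ref{count}(c), and let $A\subset[n]$ be an antichain with $|A|>d$. It has diameter less than $g$, and all but at most $j$ of its elements lie in a $K$-window $Z\subset[n]$. Since $d>j$, this window meets $A$. It is therefore marked, and so lies within distance $4g$ of some $Z_i$. Hence $A\subset N(Z_i)$. As $|A|>b$, the antichain $A$ meets $Z_i$.

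We have shown that $W([n]\setminus\bigcup_iZ_i)\le d$. Lemma \ref{glue} completes the proof.
\end{proof}

\section{The two thresholds}

\begin{theorem}\label{main}
Assume {\sf [C1]}, and let $\eps>0$ be fixed.
\begin{itemize}
\item[(i)] If $\Delta_n\to-\infty$, then $\dim P_n/W_n\to0$ in probability.
\item[(ii)] If $\Delta_n\to+\infty$, then $\dim P_n/W_n\to1$ in probability if and only if $p(W_n-2w)^+\to0$ in probability. This is the case when $p\log n\le\tau_*(p)-\eps$.
\item[(iii)] If $p\log n\ge\tau_*(p)+\eps$, then there is $\eta>0$ such that $\dim P_n\le(1-\eta)W_n$ whp.
\end{itemize}
\end{theorem}

\begin{proof}
Put $n_0=\min\{n,m\}$. The first $\lfloor n_0\rfloor$ vertices are minimal in $P_n$ independently, each with probability at least $q^m\ge1/3$. With Lemma \ref{count}(a), this shows that whp
\begin{equation}\label{size}
n_0/4\le W_n\le Cm
\end{equation}
for a constant $C=C(\tau)$.

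(i) Here $p\le\log n/n$, so $n_0\ge n/\log n$. Take $k=e^{pn-\Delta_n/2}$. By Lemma \ref{growth}(a), the expected number of vertices with more than $k$ descendants in $[n]$ is at most
\[
k^{-1}\sum_{i=1}^ne^{p(n-i)}\le e^{\Delta_n/2}n_0=o(n_0).
\]
Also $k\log n=e^{\Delta_n/2}n/\log n=o(n_0)$. The claim follows from \eqref{fk} and \eqref{size}.

(ii) Now $n_0=m$, and the equivalence follows from \eqref{size} and Theorems \ref{lower} and \ref{upper}. By \eqref{range}, whp every antichain lies in an interval of $g$ vertices. So $\P(W_n\ge2w)\le ne^{-\tau_*m}+o(1)$, which tends to zero if $p\log n\le\tau_*-\eps$.

(iii) Condition {\sf [C2]} holds, and $n\P(W_g\ge2w)\ge e^{\eps m}$. By Lemma \ref{insert}(b), there is $\xi>0$ such that $W_n\ge2w+\xi m$ whp. Apply Theorem \ref{upper} with $\xi/2$ in place of $\eps$, and then \eqref{size}.
\end{proof}

Since $\tau_*>1.02$ by Lemma \ref{width}(c), we obtain:

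\begin{corollary}
If $\log n/n\le p\le1/\log n$, then $\dim P_n/W_n\to1$ in probability.
\end{corollary}

\section{Connection to the dense regime}

For $1/\log\log n\ll p\le1-1/\sqrt{\log n}$, Bollob\'as and Brightwell \cite{BBd} proved that whp
\[
(1-o(1))\sqrt{\frac{\log n}{\log(1/q)}}\le\dim P_n\le(1+o(1))\sqrt{\frac{4\log n}{3\log(1/q)}} .
\]
In that range, intervals that span no edge give $W_n\ge(1-o(1))\sqrt{2\log n/\log(1/q)}$. The ratio of dimension to width is therefore at most $\sqrt{2/3}+o(1)$. Theorem \ref{main} locates the point at which this gap opens.

Our arguments do not give the value of the ratio when $p\log n$ exceeds $\tau_*$, or inside the window where $\Delta_n$ stays bounded. In the first of these regimes, the proof of \eqref{five} suggests that the answer depends on the joint cost of several unusually large antichains lying close together.

\end{document}
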